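\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\usepackage{hyperref}
\usepackage{cleveref}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{claim}[dfn]{Claim}

\crefname{dfn}{Definition}{Definitions}
\crefname{thm}{Theorem}{Theorems}
\crefname{lem}{Lemma}{Lemmas}
\crefname{cor}{Corollary}{Corollaries}
\crefname{claim}{Claim}{Claims}

\renewcommand{\subset}{\subseteq}
\newcommand{\uphar}{\mathbin{\upharpoonright}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CM}{\mathsf{CM}}
\newcommand{\AD}{\mathsf{AD}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\Code}{\mathrm{Code}}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\lh}{lh}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Ult}{Ult}
\DeclareMathOperator{\ord}{Ord}

\title{Determinacy in the Chang model by coarse iterations}
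\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gappo and Sargsyan that a certain hod pair with a Woodin limit of Woodin cardinals yields $\AD^+$ in the Chang model of every set generic extension.
The proof uses no theory of hod mice, and it applies to any countable coarse mouse with such a cardinal and a universally Baire strategy for countable stacks.
\end{abstract}

\maketitle

\section{Introduction}

The Chang model consists of the sets constructible from the countable sequences of ordinals.

\begin{dfn}
We write $\CM=\bigcup_{\alpha\in\ord}L({}^{\omega}\alpha)$.
\end{dfn}

Woodin \cite{DetGen} proved $\CM\models\AD^+$ from a proper class of Woodin limits of Woodin cardinals.
Gappo and Sargsyan \cite{GS} reached the same conclusion from a hod pair, and Steel \cite{SteelNotes} adapted their argument, under a stronger hypothesis, to the Chang model with club filters.
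The proof in \cite{GS} reflects a failure of $\AD^+$ into a collapse extension of the hod mouse.
There it appeals to the main theorem of \cite{CoveringChang}, which is proved by analyzing a direct limit system inside the hod mouse.

We give a direct proof of their theorem.
It is obtained below as \cref{main_cor}.

\begin{thm}[Gappo--Sargsyan]\label{GS_thm}
Suppose that $(\mathcal{P},\Sigma)$ is an excellent least branch hod pair, that $\Code(\Sigma)$ is universally Baire, and that $\mathcal{P}$ is a model of $\ZFC$ with a Woodin limit of Woodin cardinals.
Then every set generic extension of $V$ satisfies ``$\CM\models\AD^+$.''
\end{thm}

We use neither the reflection theorem of \cite{GS} nor the theorem of \cite{CoveringChang}.
From the definition of an excellent pair we keep only that $\mathcal{P}$ is countable and that $\Sigma$ acts on countable stacks of trees.
Normalization, positionality, comparison, generic interpretability and sharps play no role.
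Apart from basic facts on forcing, iteration trees and $\AD^+$, we quote two classical results of Woodin, both of which the original proof also needs: genericity for the extender algebra, and the derived model theorem.

The difficulty is that a set of reals in $\CM$ is defined from a sequence $s\in{}^{\omega}\alpha$, which iteration maps may move.
We work in $V$, under $\mathsf{CH}$, with iterates in which the true $\omega_1$ is a limit of Woodin cardinals.
Iterations that fix $\omega_1$ are closed under countable concatenation.
So wellfoundedness alone gives an iterate beyond which no such iteration moves $s$ (\cref{stable}).
This observation replaces the direct limit system.

The other ideas have earlier sources.
The reduction to $\mathsf{CH}$, and the use of the extender algebra to code ${}^{\omega}\alpha$ by reals, come from \cite{GS}.
The tree in \cref{tall} is a variant of the one in the Steel--Woodin proof of $\Sigma^2_1$ absoluteness from a measurable Woodin cardinal; see \cite{Farah}.
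Iterating until an ordinal stops moving is familiar from the analysis of $\mathrm{HOD}$.
Window-based genericity iterations are applied to Chang-type models in \cite{CoveringChang,GMS}.
The trees of Section 3 are modeled on Woodin's tree production arguments; see \cite{DMT}.

\section{Iterations of length $\omega_1$}

Throughout, $\omega_1$ means $\omega_1^V$, and $\ZFC^*$ is a large finite fragment of $\ZFC$.
A \emph{coarse mouse} is a transitive set model $M$ of $\ZFC$ with a sequence $\vec{E}\in M$ of short extenders of nondecreasing lengths such that, in $M$, for each $E$ on $\vec{E}$,
\begin{itemize}
\item $\lh(E)$ is inaccessible, $\crit(E)<\lh(E)$, and $V_{\lh(E)}\subset\Ult(M,E)$, and
\item (coherence) the extenders of length $\leq\lh(E)$ on $i_E(\vec{E})$ are exactly those before $E$ on $\vec{E}$.
\end{itemize}
An \emph{extender of $M$} is one on $\vec{E}$, and Woodinness is always witnessed by such extenders.
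We write $\vec{E}\vert\kappa$ for the sequence of those of length $<\kappa$.

In a \emph{normal} tree the lengths of the extenders increase strictly, and $E_\zeta$ is applied to the first model $M_\gamma$ with $\crit(E_\zeta)<\lh(E_\gamma)$.
An \emph{iteration} is a stack of normal trees, with direct limits at limit stages.
A \emph{$\lambda$-strategy} is an iteration strategy for stacks of fewer than $\lambda$ trees, each of length $<\lambda$.
Once a strategy is given, all iterations follow it, and iterates carry its tails.

As in \cite{GS}, we regard the hod mouse $\mathcal{P}$ as a coarse mouse.
If $\delta$ is its Woodin limit of Woodin cardinals, then $\vec{E}$ lists the total extenders on the sequence of $\mathcal{P}\vert\delta$ whose generators have inaccessible supremum, each cut down to that supremum.
By \cite[Definition 2.1]{CoveringChang}, $\mathcal{P}$ is countable and $\Sigma$ acts on countable stacks, so $\Sigma$ provides an $\omega_1$-strategy.\footnote{Our trees correspond to the strongly non-dropping trees of \cite{CoveringChang}. For the translation to the iteration rules of Jensen indexing, see \cite{Schlutzenberg}. The proof of \cref{extend} works for either kind of strategy, so one may extend $\Sigma$ first and translate afterwards.}

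We code an $\omega_1$-strategy $\Sigma$ in the usual way.
Thus $(x,n)\in\Code(\Sigma)$ if the real $x$ codes a stack in the domain of $\Sigma$ and $n$ names, in this code, a node of the branch chosen by $\Sigma$.
Universal Baireness enters only through the following standard fact.

\begin{lem}\label{extend}
Let $\Sigma$ be an $\omega_1$-strategy for a countable $M$, and suppose that $\Code(\Sigma)$ is ${<}\lambda^+$-universally Baire, where $\lambda\geq 2^{\aleph_0}$.
\begin{enumerate}
\item After any forcing of size $\leq\lambda$, the canonical extension of $\Code(\Sigma)$ codes an $\omega_1$-strategy for $M$.
\item After forcing with $\Col(\omega_1,\R)$, $M$ has an $\omega_2$-strategy.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $T,U$ be trees with $p[T]=\Code(\Sigma)$ whose projections the given poset forces to be complements.
Collapse a countable elementary substructure containing these objects to a transitive $\bar{H}$, and let $g\in V$ be any $\bar{H}$-generic filter on the collapsed poset.
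Since $p[\bar{T}]\subset p[T]$ and $p[\bar{U}]\subset p[U]$, the sets $p[\bar{T}]$ and $\Code(\Sigma)$ agree on $\bar{H}[g]$.
So $\bar{H}[g]$ computes $\Sigma$ on its countable stacks from $\bar{T}$, and it sees that $p[\bar{T}]$ codes a strategy for them.
Now use elementarity.

(2) Apply (1) to $\Col(\omega_1,\R)\times\Col(\omega,\omega_1)$.
The second factor makes stacks of size $\omega_1$ countable.
By its homogeneity, the branch chosen for a stack in the first extension lies in that extension and does not depend on the second generic.
\end{proof}

A set $X$ of ordinals is a truth assignment for infinitary propositional formulas with variables indexed by ordinals.
Say that $X$ \emph{violates} an extender $E$ of $M$ if there is a set of formulas $\Phi\in V^M_{\crit(E)+1}$ such that $X$ satisfies a member of $i_E(\Phi)\cap V^M_{\lh(E)}$ but no member of $\Phi$.
If $X$ does not violate $E$, then it satisfies the axioms of the extender algebra induced by $E$.
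A tree is \emph{based on $(\nu,\eta)$} if its extenders have critical points above $\nu$ and lengths below the current image of $\eta$.

\begin{thm}[Woodin; see \cite{Farah} and {\cite[Section 7.2]{Outline}}]\label{EA}
\leavevmode
\begin{enumerate}
\item Let $H$ be a transitive model of $\ZFC^*$ in which $\vec{E}\vert\kappa$ witnesses that $\kappa$ is Woodin.
If $X\subset\kappa$ violates no extender on $\vec{E}\vert\kappa$, then $X$ is generic over $H$.
\item Let $Q$ be a coarse mouse with an $\omega_2$-strategy, let $\eta$ be Woodin in $Q$ with $V^Q_\eta$ countable, and let $\nu<\eta$.
For each real $x$ there is a countable normal tree based on $(\nu,\eta)$, with iteration map $i\colon Q\to Q'$, such that $x$ is generic over $Q'$ for a poset of size $i(\eta)$.
\end{enumerate}
\end{thm}

A Woodin limit of Woodin cardinals need not be measurable, so we may be unable to iterate it out to $\omega_1$.
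We use a smaller measurable cardinal that looks Woodin to a small model.

\begin{dfn}
A cardinal $\kappa$ is \emph{good} in a coarse mouse $M$ if, in $M$, it is an inaccessible limit of Woodin cardinals and there is a transitive $H\models\ZFC^*$ of size $\kappa$ such that $V_\kappa,\vec{E}\vert\kappa\in H$ and $\vec{E}\vert\kappa$ witnesses in $H$ that $\kappa$ is Woodin.
\end{dfn}

\begin{lem}\label{tall}
Let $M$ be a countable coarse mouse with an $\omega_2$-strategy and a Woodin limit of Woodin cardinals $\delta$.
For every $\beta<\omega_2$, $M$ has an iterate $N$ such that $\omega_1$ is good in $N$ and $\beta<(\omega_1^+)^N$.
\end{lem}
\begin{proof}
In $M$, take $V_\theta\models\ZFC^*$ with $\theta>\delta$.
For club many $\kappa<\delta$, some elementary substructure of $V_\theta$ of size $\kappa$ contains $\delta$ and $\vec{E}\vert\delta$ and meets $V_\delta$ in $V_\kappa$.
Its transitive collapse is a model $H$ as in the definition.
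The limits of Woodin cardinals are also club in $\delta$, and the critical points of extenders of $M$ are stationary in $\delta$.
So we can fix an extender $F$ of $M$ whose critical point is good.

Let $X\subset\omega_1$ code a wellorder of type $\beta$.
Build a normal tree $\mathcal{T}$ on $M$ of length $\omega_1+1$ by the following rule:
\begin{center}
$E_\gamma$ is the first extender of $M_\gamma$ that is violated by $X$ or equals $F_\gamma:=i_{0,\gamma}(F)$.
\end{center}
We check by induction that the lengths increase.
If $E_\zeta$ is applied to $M_\xi$, then $\crit(E_\zeta)<\lh(E_\xi)\leq\lh(F_\xi)$, so
\[
\lh(E_\zeta)\leq i_{\xi,\zeta+1}(\crit(E_\zeta))<\lh(F_{\zeta+1}).
\]
As $\lh(F_\gamma)$ does not decrease along branches, $\lh(E_\zeta)<\lh(F_\gamma)$ whenever $\zeta<\gamma$.
By coherence, the extenders of $M_\gamma$ of length $\leq\lh(E_\zeta)$ come before $E_\zeta$ in $M_\zeta$, so they are not violated.
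Hence $\lh(E_\zeta)<\lh(E_\gamma)$.
It also follows that $X$ violates no extender of $N:=M_{\omega_1}$ of countable length.

Let $\pi$ be an elementary embedding of a countable transitive set into a large $H_\chi$, with $\mathcal{T}$ and $X$ in its range, and let $\gamma=\crit(\pi)$.
As in the proof that comparison terminates, $\gamma$ lies on the branch to $\omega_1$ and $\pi\uphar M_\gamma=i_{\gamma,\omega_1}$.
Let $E_\zeta$ be the extender applied to $M_\gamma$ on this branch.
Then $\crit(E_\zeta)=\gamma$, and $M_\gamma$ and $M_\zeta$ agree below $\lh(E_\gamma)>\gamma$.

Suppose that $\Phi\in V^{M_\zeta}_{\gamma+1}$ and that $X$ satisfies a member of $i_{E_\zeta}(\Phi)$ of rank $<\lh(E_\zeta)$.
This formula is fixed by $i_{\zeta+1,\omega_1}$, so it belongs to $\pi(\Phi)$.
By elementarity $X\cap\gamma$, and hence $X$, satisfies a member of $\Phi$.
Thus $X$ does not violate $E_\zeta$, which means that $E_\zeta=F_\zeta$.
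So $\gamma$ is good in $M_\zeta$, hence in $M_\gamma$, and $\omega_1=i_{\gamma,\omega_1}(\gamma)$ is good in $N$.

Let $H\in N$ witness this.
By \cref{EA}(1), $X$ is generic over $H$.
Then $\beta\in H[X]$, and so $\beta<H\cap\ord<(\omega_1^+)^N$.
\end{proof}

Note that a wellfounded direct limit of a countable chain of maps fixing $\omega_1$ also fixes $\omega_1$.
Indeed, if $\zeta<\omega_1$, then the predecessors of $j_{\xi,\infty}(\zeta)$ all come from the countably many countable ordinals $j_{\xi,\xi'}(\zeta)$.

\begin{lem}\label{stable}
Let $N$ be a coarse mouse with an $\omega_2$-strategy and $\omega_1\in N$, and let $D\subset N$ be a countable set of ordinals.
Then some iteration map $N\to N'$ fixes $\omega_1$ and is such that $N'$ is \emph{$D$-stable}: every iteration map of $N'$ that fixes $\omega_1$ fixes each member of $D$.
\end{lem}
\begin{proof}
Otherwise, taking direct limits at limit stages, we build successive iterates $\langle N_\xi\mid\xi<\omega_1\rangle$ of $N$ such that all the maps $j_{\xi,\xi'}$ fix $\omega_1$ and each $j_{\xi,\xi+1}$ moves a member of $D$.
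Some $\zeta\in D$ is moved at infinitely many stages $\xi_0<\xi_1<\cdots$.
Let $\lambda=\sup_n\xi_n$.
Then
\[
j_{\xi_n,\lambda}(\zeta)=j_{\xi_{n+1},\lambda}(j_{\xi_n,\xi_{n+1}}(\zeta))>j_{\xi_{n+1},\lambda}(\zeta)
\]
for all $n$, although $N_\lambda$ is wellfounded.
\end{proof}

Suppose that $\omega_1$ is inaccessible in $Q$, so that $V^Q_\eta$ is countable for all $\eta<\omega_1$.
A \emph{small extension} of $Q$ is a model $Q[k]$, where $k\in V$ is $Q$-generic for a poset in $V^Q_{\omega_1}$.
We say that $Q$ \emph{absorbs $\R$} if every real lies in a small extension of $Q$.
In that case every small extension $Q[k]$ absorbs $\R$ too, by the intermediate model theorem, since $k$ is coded by a real.

A stack $\langle\mathcal{T}_\xi\mid\xi<\omega_1\rangle$ of countable trees on $Q$ is \emph{window-based} if there is a strictly increasing sequence $\langle\eta_\xi\mid\xi<\omega_1\rangle$ of countable ordinals such that each $\mathcal{T}_\xi$ is based on the current image of $(\eta_\xi,\eta_{\xi+1})$.

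\begin{lem}\label{absorb}
Assume $\mathsf{CH}$.
Let $Q$ be a coarse mouse with an $\omega_2$-strategy in which $\omega_1$ is an inaccessible limit of Woodin cardinals.
\begin{enumerate}
\item The map of any window-based iteration of $Q$ fixes $\omega_1$.
\item For each $\nu<\omega_1$, some window-based iteration of $Q$ with critical points above $\nu$ has a last model that absorbs $\R$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $j_{\xi,\xi'}$ be the maps between the rounds of the stack.
An ultrapower by a countable extender fixes $\omega_1$, by inaccessibility, and so does a countable direct limit.
Hence $j_{0,\xi}(\omega_1)=\omega_1$ for $\xi<\omega_1$.
So an ordinal below $j_{0,\omega_1}(\omega_1)$ has the form $j_{\xi,\omega_1}(\zeta)$ with $\xi,\zeta<\omega_1$.
As $\zeta\leq\eta_\zeta$ and the image of $\eta_\zeta$ does not move from round $\zeta$ on,
\[
j_{\xi,\omega_1}(\zeta)\leq j_{0,\omega_1}(\eta_\zeta)=j_{0,\zeta}(\eta_\zeta)<\omega_1.
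\]

(2) Let the $\eta_\xi$ be Woodin cardinals of $Q$ above $\nu$, and let $\R=\{r_\xi\mid\xi<\omega_1\}$.
In round $\xi$, use \cref{EA}(2) to make $r_\xi$ generic at the image of $\eta_{\xi+1}$.
All later critical points lie above this image, so $r_\xi$ remains generic.
\end{proof}

\section{Determinacy in the Chang model}

The theory $\AD^+$ consists of $\mathsf{DC}_{\R}$, the statement that all sets of reals are $\infty$-Borel, and ordinal determinacy.
The last says that the game on $\lambda$ with payoff $f^{-1}[B]$ is determined whenever $\lambda<\Theta$, $f\colon{}^{\omega}\lambda\to\R$ is continuous, and $B\subset\R$.
We use Woodin's derived model theorem \cite{DMT}, combined with the fact that $\AD^+$ passes to inner models with the same reals (see \cite{ADplus}).

\begin{thm}[Woodin]\label{DM}
Let $\kappa$ be an inaccessible limit of Woodin cardinals in a transitive model $W$ of $\ZFC$, and let $h\subset\Col(\omega,{<}\kappa)$ be $W$-generic.
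Suppose that $\gamma<\kappa$ and that $T_0,T_1\in W[h\uphar\gamma]$ are trees that project to complements in every extension of $W[h\uphar\gamma]$ by a poset of size $<\kappa$.
Then $L(p[T_1],\R)\models\AD^+$ in $W[h]$.
\end{thm}

The first half of the next lemma is well known (cf.\ \cite[Lemma 3.1.5]{StationaryTower}).
The second half is the coding argument of \cite{GS}.

\begin{lem}\label{collapse}
If $Q$ absorbs $\R$, then in a generic extension of $V$ there is a $Q$-generic $h\subset\Col(\omega,{<}\omega_1)$ with $\R^{Q[h]}=\R^V$.
Moreover, $({}^{\omega}\alpha)^{Q[h]}=({}^{\omega}\alpha)^V$ for all $\alpha<(\omega_1^+)^Q$.
\end{lem}
\begin{proof}
Force with the $Q$-generic filters $k\in V$ on the posets $\Col(\omega,{<}\gamma)$, $\gamma<\omega_1$, ordered by extension, and let $h$ be the union of the generic.
Given $k$, any real $x$ lies in a small extension of $Q[k]$.
By the universality of the collapse, $k$ extends to a condition $k'$ with $x\in Q[k']$.
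By the chain condition, $h$ is $Q$-generic and each real of $Q[h]$ lies in some $Q[h\uphar\gamma]\subset V$.
So $\R^{Q[h]}=\R^V$.

Let $f\in Q$ map $\omega_1$ onto $\alpha$.
In both $V$ and $Q[h]$, the members of ${}^{\omega}\alpha$ are the maps $f\circ t$ with $t\in{}^{\omega}\omega_1$, and each such $t$ is coded by a real.
\end{proof}

\begin{thm}\label{local}
Assume $\mathsf{CH}$.
Suppose that some countable coarse mouse with a Woodin limit of Woodin cardinals has an $\omega_2$-strategy.
Then for every set of reals $A\in\CM$ there is an ordinal $\theta$ such that $L_\theta(A,\R)\models\mathsf{ZF}+\AD^+$.
\end{thm}
\begin{proof}
The set $A$ is definable in some $L({}^{\omega}\alpha)$ from ordinals and a member of ${}^{\omega}\alpha$.
By increasing $\alpha$, we can merge these parameters into a single $s\in{}^{\omega}\alpha$.
By reflection there are $\beta\geq\alpha$ and a formula $\phi$ such that
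\[
A=\{x\in\R\mid L_\beta({}^{\omega}\alpha)\models\phi[x,s]\}.
\]
Collapsing a countably closed elementary substructure of size $\omega_1$, we may assume that $\beta<\omega_2$.

Put $\kappa=\omega_1$ and $a=(\kappa,\alpha,\beta,s)$.
Let $\psi(x,a)$ say that $\Col(\omega,{<}\kappa)$ forces ``$L_\beta({}^{\omega}\alpha)\models\phi[x,s]$.''
Suppose that $Q$ absorbs $\R$, $a\in Q$ and $\beta<(\kappa^+)^Q$.
Then \cref{collapse} and the homogeneity of the collapse give
\begin{equation}\label{correct}
x\in A\iff Q\models\psi(x,a)\qquad\text{for all }x\in\R\cap Q.
\end{equation}

Let $D=\{\alpha,\beta\}\cup\ran(s)$.
Apply \cref{tall}, then \cref{stable}, then \cref{absorb}.
This gives an iterate $N$ that absorbs $\R$, in which $\kappa$ is good and $\beta<\kappa^+$.
It is $D$-stable, because iterations fixing $\kappa$ preserve $D$-stability.
The sequence $s$ is computed from a real and a map in $N$ from $\kappa$ onto $\alpha$, so it lies in a small extension $W$ of $N$.

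Extenders and iterations of $N$ with critical points above the rank of the small poset lift to $W$.
This makes $W$ a coarse mouse with an $\omega_2$-strategy.
It absorbs $\R$, it sees that $\kappa$ is an inaccessible limit of Woodin cardinals, and
\begin{equation}\label{fixed}
\text{every iteration map of $W$ that fixes $\kappa$ fixes $a$.}
\end{equation}
Since $\kappa$ is good in $N$, and a Woodin cardinal is a limit of cardinals strong up to it, we can fix $\mu<\kappa$ such that the lengths of the members of
\[
\mathcal{E}=\{E\mid E\text{ is an extender of }W,\ \crit(E)=\mu,\ \lh(E)<\kappa\}
\]
are cofinal in $\kappa$.
For $E\in\mathcal{E}$, let $j_E\colon W\to W_E$ be the ultrapower map.

\begin{claim}\label{hull}
Let $E\in\mathcal{E}$, let $Q$ be transitive, and let $i\colon W\to Q$ and $\sigma\colon Q\to W_E$ be elementary with $\sigma\circ i=j_E$.
If $x$ is a real in a small extension $Q[k]$, then $x\in A$ if and only if $Q[k]\models\psi(x,i(a))$.
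\end{claim}
\begin{proof}
If a composition of elementary embeddings fixes an ordinal, then each factor fixes it.
The same is therefore true of $a$.
As $j_E$ fixes $\kappa$, \eqref{fixed} shows that $i$ and $\sigma$ fix $a$.

Give $Q$ the strategy obtained by copying iterations to $W_E$ via $\sigma$.
By \cref{absorb}(2), there is a window-based iteration $l\colon Q\to Q^*$, above the rank of the poset for $k$, such that $Q^*$ absorbs $\R$.
Let $l'\colon W_E\to W^*$ be its copy and $\sigma^*\colon Q^*\to W^*$ the last copy map, so that
\[
\sigma^*\circ l\circ i=l'\circ j_E.
\]
The copy is window-based because $\sigma(\kappa)=\kappa$, so $l'$ fixes $\kappa$ by \cref{absorb}(1).
By \eqref{fixed}, $l'\circ j_E$ fixes $a$, and hence so does $l$.
Now $l$ lifts to an elementary map $Q[k]\to Q^*[k]$, and \eqref{correct} applies to $Q^*[k]$.
\end{proof}

We use these hulls to build trees for $A$ and its complement.
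In $W$, let $B_1$ be the set of $(\mathbb{P},q,\tau)\in V_\mu$ such that $q$ forces in $\mathbb{P}$ that $\tau$ is a real and $\psi(\tau,\check{a})$ holds.
Define $B_0$ in the same way from $\neg\psi$.
For $E\in\mathcal{E}$, let
\[
\mathfrak{A}_E=\bigl(j_E(V^W_\mu),\in,j_E(B)\bigr)_{B\in V^W_{\mu+1}}.
\]
For $e\in\{0,1\}$, an \emph{$e$-certificate} for a real $x$ consists of some $E\in\mathcal{E}$, a countable $Y\prec\mathfrak{A}_E$, a triple $(\mathbb{P},q,\tau)\in Y\cap j_E(B_e)$, and a filter $k$ on $\mathbb{P}\cap Y$ such that
\begin{itemize}
\item $q\in k$, and $k$ meets every dense subset of $\mathbb{P}$ that belongs to $Y$, and
\item for each $n$, some member of $k$ forces that $\tau(n)$ has the value $x(n)$.
\end{itemize}

\begin{claim}\label{certificate}
A real has a $1$-certificate if and only if it is in $A$, and it has a $0$-certificate if and only if it is not in $A$.
\end{claim}
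\begin{proof}
First, every real $x$ has a certificate of some kind.
Write $x=\tau^k$, where $\mathbb{P},\tau\in V^W_\kappa$ and $k\subset\mathbb{P}$ is $W$-generic.
Choose $E\in\mathcal{E}$ with $\mathbb{P},\tau\in V^W_{\lh(E)}$, and let $Y$ be all of $\mathfrak{A}_E$, which is countable in $V$.
The filter $k$ is generic over $W_E\subset W$, so $(\mathbb{P},q,\tau)\in j_E(B_0)\cup j_E(B_1)$ for some $q\in k$.

It remains to show that, given an $e$-certificate for $x$, we have $x\in A$ if and only if $e=1$.
Let
\[
Z=\{j_E(f)(y)\mid y\in Y,\ f\in W\text{ is a function on }V^W_\mu\}.
\]
Constant functions show that $\ran(j_E)\subset Z$.
Since $Y$ is closed under pairs and $W$ satisfies choice, the Tarski--Vaught test gives $Z\prec W_E$.
Also $Z\cap j_E(V^W_\mu)=Y$, because $j_E(f)$ is a predicate of $\mathfrak{A}_E$ for each $f\colon V^W_\mu\to V^W_\mu$ in $W$.

Let $\sigma\colon Q\to Z$ invert the transitive collapse, and let $i=\sigma^{-1}\circ j_E$.
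Every subset of $\mathbb{P}$ in $Z$ is in $Y$, so $\bar{k}=\sigma^{-1}[k]$ is $Q$-generic for $\sigma^{-1}(\mathbb{P})\in V^Q_\kappa$.
It interprets $\sigma^{-1}(\tau)$ as $x$.
Since $\sigma^{-1}(\mathbb{P},q,\tau)\in i(B_e)$, we have $Q[\bar{k}]\models\psi(x,i(a))$ if and only if $e=1$.
Now apply \cref{hull}.
\end{proof}

Let $h$ be given by \cref{collapse} for $W$, and choose $\gamma<\kappa$ such that $V^W_{\mu+1}$ is countable in $W[h\uphar\gamma]$.
The family $\langle\mathfrak{A}_E\mid E\in\mathcal{E}\rangle$ belongs to $W$, and its language is countable in $W[h\uphar\gamma]$.
So in $W[h\uphar\gamma]$ we can form the tree $T_e$ of attempts to build a real together with an $e$-certificate for it.
A branch first names $E$ and $(\mathbb{P},q,\tau)$.
It then lists the real, the members of $Y$, and a descending sequence generating $k$, meeting the countably many requirements by the usual bookkeeping.

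By \cref{certificate}, $p[T_1]=A$ and $p[T_0]=\R\setminus A$ in $V$.
The same holds in $W[h]$, which has the same reals.
By homogeneity, the rest of the collapse forces over $W[h\uphar\gamma]$ that $T_0$ and $T_1$ project to complements.
Every poset of size $<\kappa$ is absorbed by that collapse, so it forces this too.
By \cref{DM}, $\theta=W\cap\ord$ is as required.
\end{proof}

The main theorem follows.
It contains the local form of the result in \cite{GS}, without the assumption made there that $V$ is closed under sharps.

\begin{thm}\label{main}
Let $M$ be a countable coarse mouse with a Woodin limit of Woodin cardinals.
If $M$ has an $\omega_1$-strategy whose code is ${<}(2^{\aleph_0})^+$-universally Baire, then $\CM\models\AD^+$.
\end{thm}
\begin{proof}
The poset $\Col(\omega_1,\R)$ forces $\mathsf{CH}$ and adds no countable sequences of ordinals, so it preserves $\CM$.
By \cref{extend}(2), we may thus assume the hypotheses of \cref{local}.
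The models $L_\theta(A,\R)$ given there are contained in $\CM$ and contain all reals.
Hence, in $\CM$, every set of reals is determined and $\infty$-Borel.
Also, $\CM$ inherits $\mathsf{DC}_{\R}$ from $V$.

Finally, let $\lambda,f,B$ be an instance of ordinal determinacy in $\CM$.
Let $A\in\CM$ be a set of reals coding $B$, a prewellordering of $\R$ of length $\lambda$, and $f$ relative to this prewellordering.
Then $L_\theta(A,\R)$ contains $B$, $f$ and all of ${}^{\omega}\lambda$, and it satisfies $\lambda<\Theta$.
So it has a winning strategy for the game, and this strategy also wins in $\CM$.
\end{proof}

\begin{cor}\label{main_cor}
Let $M$ be a countable coarse mouse with a Woodin limit of Woodin cardinals.
If $M$ has an $\omega_1$-strategy whose code is universally Baire, then $\CM\models\AD^+$ in every set generic extension.
In particular, \cref{GS_thm} holds.
\end{cor}
\begin{proof}
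In a set generic extension, the canonical extension of the code is universally Baire, and it codes an $\omega_1$-strategy by \cref{extend}(1).
Apply \cref{main} there.
\end{proof}

The Woodin limit of Woodin cardinals was used only to find the extender $F$ in \cref{tall}.
So \cref{main} and \cref{main_cor} remain true if $M$ merely has an extender whose critical point is good.
We do not know whether this hypothesis is optimal.

\end{document}
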